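\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\RV}{\mathcal{RV}}

\title{Exact Deviation Rates and Optimality of the Hill Estimator\\ under Regular Variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tail-index estimate that is too large makes rare events look rarer than they are. G\"osgens, van Parys and Zwart quantified this risk for the Hill estimator, for bounded deviations that dominate the error in the Potter bounds. We determine the logarithmic asymptotics of both tails of the Hill estimator for every regularly varying distribution, every intermediate sequence and every deviation size. This gives a necessary and sufficient condition for Gaussian moderate deviations, and settles the boundary case $\rho=0$ of the second-order condition. We also prove that the rescaled Hill estimator is optimal among scale-invariant estimators without any smoothness assumption, and we extend its optimality to moderate deviations, where it holds for almost every tail index.
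\end{abstract}

\noindent\textbf{Keywords:} Hill estimator, Regular variation, Moderate deviations, Large deviations

\section{Introduction}
Capital requirements and flood defences are set by extending a fitted tail to levels that the data have never reached. For a regularly varying tail, the outcome is governed by an estimate of the tail index $\alpha$, usually that of \citet{hill}. An estimate that is too large understates the risk. \citet{gpz} therefore asked how fast the probability of overestimating $\alpha$ can be made to vanish, and at what price in bias.

Their answer has three restrictions. Their main theorem covers bounded deviations that are much larger than a uniform measure of the distance to a Pareto tail. Their condition for second-order parameter $\rho=0$ loses a power of the bias. Their optimality theorem needs a differentiable quantile function and concerns only estimators with non-vanishing bias. This paper addresses all three.

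\subsection{Background and preliminaries}
Let $X_{1,n}\ge\dots\ge X_{n,n}$ be the order statistics of $n$ independent copies of a positive random variable $X$ with distribution function $F$, and let $U(t)=\inf\{x:F(x)\ge1-1/t\}$ for $t>1$. We assume $U\in\RV'_{1/\alpha}$, which means that $U$ is positive, non-decreasing and left-continuous, and that $U(tx)/U(t)\to x^{1/\alpha}$ as $t\to\infty$. We write $\P_U$ when the distribution needs to be named. Limits are taken along a sequence $k=k_n$ with $k\to\infty$ and $k/n\to0$. The Hill estimator and the rescaled Hill estimator are
\[
H_{k,n}=\frac1k\sum_{i=1}^k\log\frac{X_{i,n}}{X_{k,n}},\qquad
\hat\alpha^{(\theta)}_{k,n}=\frac{1-\theta}{H_{k,n}}.
\]
An estimator with a non-positive denominator is read as $+\infty$. We study
\[
P_n^-(\theta)=\P(\alpha H_{k,n}<1-\theta),\qquad P_n^+(\theta)=\P(\alpha H_{k,n}>1+\theta).
\]
For $\theta<1$, the first is the probability that $\hat\alpha^{(\theta)}_{k,n}$ exceeds $\alpha$. The next definition is taken from \citet{gpz}.

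\begin{definition}\label{def:cons}
An \emph{estimator} $\hat\alpha_{k,n}$ is a Borel function of $(X_{1,n},\dots,X_{k,n})$ with values in $[0,\infty]$. It is \emph{scale-invariant} if multiplying its arguments by a common positive constant does not change it. Given $\lambda_n\to\infty$, it is \emph{conservative with decay rate at least $\lambda_n$} on a class of distributions if
\[
\liminf_{n\to\infty}\frac{-1}{\lambda_n}\log\P_U(\hat\alpha_{k,n}>\alpha)\ge1
\]
for each $U$ in the class, where $\alpha$ is the tail index of $U$. The default class is $\bigcup_{\alpha>0}\RV'_{1/\alpha}$.
\end{definition}

We work on a logarithmic scale. With $Y$ standard exponential, put
\[
u_n=\log\frac nk,\qquad \psi(u)=\alpha\log U(e^u),\qquad Z_u=\psi(u+Y)-\psi(u),\qquad b(u)=\E Z_u-1 .
\]
Thus $b(u)$ is the relative bias of a log-excess over the level $U(e^u)$. We write $x_+=\max\{x,0\}$ and $\psi_-=(-\psi)_+$. By the Potter bounds \citep[Theorem~1.5.6]{bgt}, for every $\delta>0$ there is a $t_\delta$ with
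\begin{equation}\label{eq:potter}
|\psi(u+y)-\psi(u)-y|\le\delta(1+y)\qquad(u\ge t_\delta,\ y\ge0).
\end{equation}
In particular, $b(u)\to0$ as $u\to\infty$.

Let $A(t)\to0$ have constant sign, with $|A|$ regularly varying of index $\rho\le0$. We write $U\in2\RV_{1/\alpha,A}$ if the \emph{second-order condition} holds. In logarithmic form it reads
\begin{equation}\label{eq:soc}\tag{SOC}
\lim_{u\to\infty}\frac{\psi(u+y)-\psi(u)-y}{\alpha A(e^u)}=\int_0^ye^{\rho z}\,dz\qquad(y\in\R).
\end{equation}
The convergence is then locally uniform in $y$ \citep[Theorem~2.3.9]{hf}. We assume \eqref{eq:soc} only in Sections~\ref{sec:soc} and~\ref{sec:mdopt}.

\subsection{Main results}
Let $f(\theta)=-\theta-\log(1-\theta)$. Theorem~1 of \citet{gpz} states that
\begin{equation}\label{eq:old}
-\log P_n^-(\theta_n)\sim kf(\theta_n),\qquad-\log P_n^+(\theta_n)\sim kf(-\theta_n)
\end{equation}
if $\theta_n=O(1)$ and $\theta_n\gg k^{-1/2}+\varepsilon(n/(\eta k))$ for some $\eta>1$, with $\limsup\theta_n<1$ for the lower tail. Here $\varepsilon(t)$ is the smallest error with which the Potter bounds hold on $[t,\infty)$.

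Theorem~\ref{thm:main} finds the rate with none of these hypotheses. For $\theta_n\to0$ it gives $-\log P_n^\pm(\theta_n)\sim I_n^\pm(\theta_n)$ whenever either side diverges, where
\begin{equation}\label{eq:I}
I_n^\pm(\theta)=\frac k2\inf_{|s|\le1}\Big\{s^2+\big(\theta\mp b(u_n+s)\big)_+^2\Big\}.
\end{equation}
The first term is the cost of moving the threshold $X_{k,n}$ to a level with a different bias, and the second is the cost of the remaining deviation. The theorem also covers $\theta_n\to1$ in the lower tail and $\theta_n\to\infty$ in the upper tail. In each of these three regimes, \eqref{eq:old} can fail.

For $k^{-1/2}\ll\theta_n\ll1$, Theorem~\ref{thm:iff} deduces that \eqref{eq:old} holds for all constant multiples of $\theta_n$ \emph{if and only if} $b(u_n+s\theta_n)=o(\theta_n)$ for every $s\in\R$. Under \eqref{eq:soc} with any $\rho\le0$, \eqref{eq:old} holds if and only if $A(n/k)=o(\theta_n)$ (Corollary~\ref{cor:soc}). For $\rho=0$, the earlier sufficient condition was $\theta_n\gg\sup_{t\ge n/k}|A(t)|^{1/(1+\kappa)}$ for some $\kappa>0$. We also extend the bias-corrected result of \citet[Theorem~3]{gpz} to $\rho=0$, and show that its hypothesis $A(n/k)=O(\theta_n)$ cannot be weakened, whatever centering is used.

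We then turn to optimality. Theorem~2 of \citet{gpz} bounds the decay rate of a scale-invariant estimator by $kf(\theta)+o(k)$ if its relative bias is at most $\theta$ at some $U$ with $tU'(t)/U(t)\to1/\alpha$. Theorem~\ref{thm:opt} removes this smoothness assumption. It also shows that, at each level below $\alpha$, rescaled Hill estimators do at least as well as any scale-invariant competitor with a larger decay rate.

For vanishing $\theta_n$, the literal analogue is false because of superefficiency. Theorem~\ref{thm:mdopt} proves it for almost every $\alpha$, under \eqref{eq:soc} and a weak monotonicity condition on $|A|$ that is automatic for $\rho<0$. If $\rho<0$ and $\theta_n\log(n/k)=O(1)$, scale invariance can be dropped as well.

\subsection{Related work}
\paragraph{Deviations of the Hill estimator.}
For constant $\theta_n$, \eqref{eq:old} is due to \citet{cheng} for continuous $F$ and to \citet{gpz} in general. \citet{viharos} treats a wider class of estimators. Finite-sample upper bounds are given by \citet{bt} under a von Mises condition, and by \citet{lst} under regular variation.

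\paragraph{Random and deterministic centering.}
Conditioning on the threshold is a classical device. \citet{cm} prove a central limit theorem with a random centering, which corresponds to our $b$ evaluated at the threshold. \citet{cv} find optimal conditions for replacing it by a deterministic one, and show that asymptotic normality can fail; see also \citet{hr} and \citet{kov}. Formula \eqref{eq:I} and Theorem~\ref{thm:iff} are counterparts of these results for vanishing probabilities. The differential form of Lemma~\ref{lem:bias} appears, for smooth $U$, in \citet{bt}.

\paragraph{Lower bounds.}
\citet{hw} and \citet{drees} prove minimax bounds for the tail index. Definition~\ref{def:cons} is pointwise, so here one distribution must defeat the estimator at infinitely many sample sizes. Like \citet{gpz}, we pass to a heavier tail by stretching the exponential scale. We stretch around $u_n$ instead of the origin and then join the resulting pieces, which avoids derivatives of $U$. The null-set argument in Theorem~\ref{thm:mdopt} follows the treatment of superefficiency by \citet{bahadur}.

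\subsection{Organization of this paper}
Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:ld} treats optimality for decay rates of order $k$. Section~\ref{sec:md} characterizes Gaussian moderate deviations and proves optimality in that regime.

\section{Conditioning and concentration}\label{sec:main}
The cost of placing the threshold at $U(e^u)$ is
\[
\Lambda_n(u)=k(u-u_n)+(n-k)\log\frac{1-k/n}{1-e^{-u}},\qquad u>0.
\]

\begin{theorem}\label{thm:main}
Let $U\in\RV'_{1/\alpha}$, and let $\theta_n$ be a real sequence.
\begin{enumerate}
\item[(a)] Let $\theta_n\to0$. For either sign, $P_n^\pm(\theta_n)\to0$ if and only if $I_n^\pm(\theta_n)\to\infty$, and in that case
\[
-\log P_n^\pm(\theta_n)\sim I_n^\pm(\theta_n).
\]
\item[(b)] If $\theta_n\to\theta\in(0,\infty)$, then $-\log P_n^+(\theta_n)\sim kf(-\theta)$. If also $\theta<1$, then $-\log P_n^-(\theta_n)\sim kf(\theta)$.
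\item[(c)] If $\theta_n<1$ and $\theta_n\to1$, then
\[
-\log P_n^-(\theta_n)\sim\inf_{u>0}\big\{\Lambda_n(u)-k\log\P(Z_u<1-\theta_n)\big\}.
\]
\item[(d)] If $\theta_n\to\infty$, then
\[
-\log P_n^+(\theta_n)\sim\inf_{u>0}\big\{\Lambda_n(u)+\big(k\theta_n-(k-1)\psi_-(u)\big)_+\big\}.
\]
\end{enumerate}
\end{theorem}

Part (b) is the known case. Up to passing to subsequences, the list is exhaustive: $P_n^-(\theta)=0$ for $\theta\ge1$, and $P_n^\pm(\theta_n)\to1$ if $\limsup\theta_n<0$.

For the proof, write $X_{i,n}=U(e^{V_i})$, where $V=(V_1,\dots,V_k)$ lists the $k$ largest of $n$ independent standard exponentials in decreasing order. The threshold $T=V_k$ has density $p_n(u)=k\binom nke^{-ku}(1-e^{-u})^{n-k}$, and $V$ has density
\begin{equation}\label{eq:density}
p_n(v_k)\,(k-1)!\exp\Big(-\sum_{i<k}(v_i-v_k)\Big)\quad\text{on }\mathcal D=\{v_1\ge\dots\ge v_k>0\}.
\end{equation}
So the $V_i-T$, $i<k$, are the ordered values of independent standard exponentials $Y_1,\dots,Y_{k-1}$, which are independent of $T$. Given $T=u$, the variable $k\alpha H_{k,n}$ equals
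\[
S_u=\sum_{i<k}\big(\psi(u+Y_i)-\psi(u)\big),
\]
a sum of $k-1$ independent copies of $Z_u$. Let $\Gamma=\sum_{i<k}Y_i$. Cram\'er's theorem gives
\begin{equation}\label{eq:cramer}
-\log\P(\Gamma\le ck)\sim kf(1-c)\quad(0<c<1),\qquad-\log\P(\Gamma>ck)\sim kf(1-c)\quad(c>1).
\end{equation}
We need one lemma each for $T$, $b$ and $S_u$. Put $g(s)=e^{-s}-1+s$.

\begin{lemma}\label{lem:T}
We have $p_n(u)=p_n(u_n)e^{-\Lambda_n(u)}$ and $p_n(u_n)\sim\sqrt{k/(2\pi)}$. For large $n$ the following hold.
\begin{enumerate}
\item[(i)] $\Lambda_n$ decreases on $(0,u_n]$, increases on $[u_n,\infty)$, and satisfies $\Lambda_n'\le k$. Moreover $\Lambda_n(u_n+s)\ge kg(s)$, and the ratio of the two sides tends to $1$ uniformly in $0<|s|\le1$.
\item[(ii)] For $\delta\in(0,1)$, $\E e^{(1-\delta)\Lambda_n(T)}\le C_\delta$. Hence $\P(\pm(T-u_n)\ge s)\le C_{1/2}\,e^{-kg(\pm s)/2}$ for all $s>0$.
\item[(iii)] $\P(T\le u)\ge(6k)^{-1}e^{-(1+1/k)\Lambda_n(u)}$ for all $u>0$.
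\end{enumerate}
\end{lemma}
\begin{proof}
The first sentence follows from the definitions and Stirling's formula. Part (i) follows from $\Lambda_n(u_n)=0$ and
\begin{equation}\label{eq:Lprime}
\Lambda_n'(u)=k-\frac{n-k}{e^u-1}=\frac{kg'(u-u_n)}{1-e^{-u}}.
\end{equation}
The expectation in (ii) is at most $p_n(u_n)\int_\R e^{-\delta kg(s)}ds$, which is bounded because $g(s)\ge\min\{s^2,|s|\}/3$. Markov's inequality gives the tail bound.

For (iii), put $z(u)=(n-k)/(k(e^u-1))$. Using $e^{-kv}\ge e^{-(k-1)u}e^{-v}$ for $v\le u$ and integrating $p_n(v)$, we get
\[
\P(T\le u)\ge p_n(u)\frac{e^u-1}{n-k+1}\ge\frac{e^{-\Lambda_n(u)}}{2kz(u)}.
\]
For $u\ge u_n-1$ we have $z(u)\le3$. For $u\le u_n-1$, \eqref{eq:Lprime} gives $-(\log z)'(u)=1/(1-e^{-u})\le-\Lambda_n'(u)/k$. So $z\le3e^{\Lambda_n/k}$ everywhere.
\end{proof}

We use (ii) as follows. If an event $\mathcal E$ satisfies $\P(\mathcal E\mid T=u)\le Qe^{-(1-\delta)r(u)}$ for all $u$ in an interval $J$, then
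\begin{equation}\label{eq:laplace}
\P(\mathcal E,\,T\in J)\le C_\delta Q\exp\Big(-(1-\delta)\inf_{u\in J}\{\Lambda_n(u)+r(u)\}\Big).
\end{equation}

The function $b$ may jump, but it cannot increase quickly. This is what makes the infimum in \eqref{eq:I} nearly attained on a set of thresholds of sufficient length.

\begin{lemma}\label{lem:bias}
For $0<u<v$,
\[
b(v)-b(u)=\int_u^v(1+b(w))\,dw-\big(\psi(v)-\psi(u)\big).
\]
In particular, $b(v)\le b(u)+2(v-u)$ once $u$ is large.
\end{lemma}
\begin{proof}
The function $M(u)=\psi(u)+1+b(u)=e^u\int_u^\infty\psi(w)e^{-w}dw$ is locally absolutely continuous, with $M'=M-\psi=1+b$ almost everywhere. This gives the identity. The inequality follows since $\psi$ is non-decreasing and $b\to0$.
\end{proof}

\begin{lemma}\label{lem:md}
For each $\delta\in(0,1)$ there is a $c\in(0,1)$ such that, for all $u,k\ge1/c$, all real $x\le c$ and both signs,
\[
c\,e^{-(1+\delta)kx_+^2/2}\le\P\big(\pm(S_u/k-1-b(u))>x\big)\le c^{-1}e^{-(1-\delta)kx_+^2/2}.
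\]
\end{lemma}
\begin{proof}
It suffices to treat $x\ge0$. If the lemma is false, one inequality fails along a sequence with $c\to0$, $u,k\to\infty$ and $x\to0$. We may assume that $\sqrt kx$ is bounded or tends to infinity.

By \eqref{eq:potter}, $Z_u\to Y$ pointwise and $0\le Z_u\le1+2Y$ for large $u$. So $\operatorname{Var}Z_u\to1$ and $\E e^{Z_u/4}$ is bounded. Taylor's formula then gives $\log\E e^{t(Z_u-\E Z_u)}\sim t^2/2$ as $u\to\infty$ and $t\to0$. Also, $S_u/k-1-b(u)=(S_u-\E S_u)/k+O(1/k)$.

If $\sqrt kx$ is bounded, Lyapunov's central limit theorem keeps the probability away from zero. If $\sqrt kx\to\infty$, then $W=(S_u-\E S_u)/(kx)$ satisfies $(kx^2)^{-1}\log\E e^{tkx^2W}\to t^2/2$ for every $t\in\R$. By the G\"artner--Ellis theorem \citep[Theorem~2.3.6]{dz}, the probability is then $e^{-(1+o(1))kx^2/2}$. In both cases the two inequalities eventually hold, a contradiction.
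\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Part (a).} Fix a sign, and write $I=I_n^\pm(\theta_n)$ and $x(s)=(\theta_n\mp b(u_n+s))_+$. Then $\sup_{|s|\le1}x(s)\to0$, so $I=o(k)$. Fix $\delta\in(0,1)$ and choose $s_0\in(0,1)$ with $g(s)\ge(1-\delta)s^2/2$ for $|s|\le s_0$. Lemma~\ref{lem:md}, Lemma~\ref{lem:T} and \eqref{eq:laplace} give
\begin{equation}\label{eq:aup}
P_n^\pm(\theta_n)\le Ce^{-(1-\delta)^2I}+\P(|T-u_n|>s_0)\le C'e^{-(1-\delta)^2I},
\end{equation}
because the last probability is exponentially small in $k$.

For the lower bound, choose $s_n$ such that the vector $(s_n,x(s_n))$ has length at most $(\sqrt{2I}+1)/\sqrt k$. Then $s_n\to0$. Let $J_n=[s_n,s_n+k^{-1/2}]$ for the lower tail, and $J_n=[s_n-k^{-1/2},s_n]$ for the upper tail. By Lemma~\ref{lem:bias}, $x(s)\le x(s_n)+2k^{-1/2}$ on $J_n$. So $(s,x(s))$ has length at most $(\sqrt{2I}+4)/\sqrt k$ there. By Lemmas~\ref{lem:T} and~\ref{lem:md},
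\begin{equation}\label{eq:alow}
P_n^\pm(\theta_n)\ge c\,p_n(u_n)\int_{J_n}e^{-(1+\delta)k(s^2+x(s)^2)/2}\,ds\ge c'e^{-(1+\delta)(\sqrt{2I}+4)^2/2}.
\end{equation}
The constants do not depend on $n$, and $\delta$ is arbitrary. So \eqref{eq:aup} and \eqref{eq:alow} prove (a).

\medskip\noindent\textbf{Part (b).} On $\{T\ge t_\delta\}$, \eqref{eq:potter} gives $|k\alpha H_{k,n}-\Gamma|\le\delta(k+\Gamma)$. By Lemma~\ref{lem:T}(ii), $k^{-1}\log\P(T<t_\delta)\to-\infty$. Apply \eqref{eq:cramer} and let $\delta\downarrow0$.

\medskip\noindent\textbf{Part (c).} Write $x=1-\theta_n$ and $q_x(u)=\P(Z_u<x)$, and let $K$ be the infimum in (c). For $u\ge t_\delta$, \eqref{eq:potter} gives $q_x(u)\le(x+\delta)/(1-\delta)$. For $u<t_\delta$ we have $\Lambda_n(u)/k\ge g(t_\delta-u_n)\to\infty$. Hence $K/k\to\infty$, and errors of order $k$ are negligible. Define
\[
w_x(u)=\sup\{y\in[0,1]:\psi(u+y)-\psi(u)<x\},\qquad\text{so that}\quad w_x(u)/2\le q_x(u)\le w_x(u).
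\]

Take any $u$ with $w=w_x(u)>0$. If $T\in[u,u+w/2]$ and all $Y_i<w/2$, then $\alpha H_{k,n}<x$. Since $\Lambda_n'\le k$, this event has probability at least $e^{-\Lambda_n(u)-k}(w/4)^k$. Optimizing over $u$ gives $-\log P_n^-(\theta_n)\le K+O(k)$.

For the converse, let $M\ge3$ be an integer. The function $\psi$ maps $[u,u+w_{Mx}(u))$ into a half-open interval of length $Mx$. Cut the latter into $M$ half-open intervals of length $x$. The preimage of one of them in $[u,u+w_{Mx}(u))$ is an interval of length at least $w_{Mx}(u)/M$. If $w_{Mx}(u)>0$, its midpoint $u'\in[u,u+1]$ satisfies $w_x(u')\ge w_{Mx}(u)/(2M)$. So $q_{Mx}(u)\le4Mq_x(u')$ and $\Lambda_n(u')\le\Lambda_n(u)+k$. Therefore, for all $u>0$,
\begin{equation}\label{eq:doubling}
\Lambda_n(u)-k\log q_{Mx}(u)\ge K-k(1+\log(4M)).
\end{equation}
Now fix $M$ and let $k\ge M$. If $S_u<kx$, at least $k-1-k/M\ge(1-2/M)k$ of its non-negative summands are below $Mx$. A union bound gives $\P(S_u<kx)\le2^kq_{Mx}(u)^{(1-2/M)k}$. By \eqref{eq:laplace} and \eqref{eq:doubling}, $-\log P_n^-(\theta_n)\ge(1-2/M)K-O(k)$. Since $M$ is arbitrary, (c) follows.

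\medskip\noindent\textbf{Part (d).} Write $r(u)=(k\theta_n-(k-1)\psi_-(u))_+$ and $K=\inf(\Lambda_n+r)$. Fix $\delta\in(0,1)$, and take $t_\delta$ so large that $\psi(t_\delta)\ge0$. Then $r=k\theta_n$ on $[t_\delta,\infty)$, so again $K/k\to\infty$. There is a $C>0$ such that, for \emph{all} $u>0$,
\begin{align*}
\psi(u+y)-\psi(u)&\le\psi_-(u)+(1+\delta)y+C\qquad(y\ge0),\\
\psi(u+y)-\psi(u)&\ge\psi_-(u)+(1-\delta)y-C\qquad(y\ge1).
\end{align*}
For $u\ge t_\delta$ this is \eqref{eq:potter}. For $u<t_\delta$ it follows from \eqref{eq:potter} together with $0\le\psi(u)+\psi_-(u)\le\psi(t_\delta)$ and $\psi(y)\le\psi(u+y)\le\psi(t_\delta+y)$.

By the first inequality, $S_u>k(1+\theta_n)$ implies $(1+\delta)\Gamma+Ck>r(u)$. Since $\E e^{(1-\delta^2)\Gamma}=e^{O(k)}$, this has probability at most $e^{O(k)-(1-\delta)r(u)}$. So \eqref{eq:laplace} gives $-\log P_n^+(\theta_n)\ge(1-\delta)K-O(k)$.

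Conversely, suppose that $T\le u$, all $Y_i\ge1$, and $(1-\delta)Y_1>r(u)+(C+1)k$. As $\psi_-$ is non-increasing, the second inequality gives $\alpha H_{k,n}>1+\theta_n$. By Lemma~\ref{lem:T}(iii) and optimization over $u$, we get $-\log P_n^+(\theta_n)\le K/(1-\delta)+O(k)$. Since $\delta$ is arbitrary, (d) follows.
\end{proof}

\begin{remark}
The rate in (c) never exceeds $(1+o(1))kf(\theta_n)$: take $u=u_n$ and $M=\lceil2/x\rceil$ in \eqref{eq:doubling}. It is of smaller order if $F$ has an atom and $\theta_n\to1$ fast enough, since then $\P(H_{k,n}=0)>0$.

The rate in (d) is asymptotic to $k\theta_n\sim kf(-\theta_n)$ if $X$ is bounded away from zero. The same holds for every $U$ if $\theta_n=O(n/k)$. Indeed, $\Lambda_n(u)/n\to-\log(1-e^{-u})$ for fixed $u$, so the infimum may then be restricted to $u$ bounded away from zero. Some such condition is needed. If $\psi(u)=-1/u$ near zero and $\theta_n=n^2$, the choice $u=1/(2\theta_n)$ shows that the rate is only $O(n\log n)$.
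\end{remark}

\section{Large deviations regime ($\lambda_n\asymp k$)}\label{sec:ld}
By Theorem~\ref{thm:main}(b), $\hat\alpha^{(\theta)}_{k,n}$ converges in probability to $(1-\theta)\alpha$ and has decay rate $kf(\theta)$. No scale-invariant estimator improves on this at any regularly varying distribution.

\begin{theorem}\label{thm:opt}
Let $\hat\alpha_{k,n}$ be scale-invariant and conservative with decay rate at least $\lambda_n$. Let $\theta\in(0,1)$, $\alpha>0$ and $U\in\RV'_{1/\alpha}$ be arbitrary.
\begin{enumerate}
\item[(a)] If $\P_U(\hat\alpha_{k,n}>(1-\theta)\alpha)\ge e^{-o(k)}$, then $\lambda_n\le kf(\theta)+o(k)$.
\item[(b)] If $\lambda_n=kf(\theta)$, then for every $\theta'\in(0,\theta)$ and $r\in(0,1)$, and all large $n$,
\[
\P_U(\hat\alpha_{k,n}>r\alpha)\le\P_U\big(\hat\alpha^{(\theta')}_{k,n}>r\alpha\big).
\]
\end{enumerate}
\end{theorem}

The proof rests on a finite-sample inequality, which holds because $u_n$ is exactly the mode of $T$. Maps on $\R$ act on vectors coordinatewise.

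\begin{lemma}\label{lem:dilate}
Let $r\in(0,1)$, $x>0$ and $D_n(u)=u_n+(u-u_n)/r$. If a Borel set $\mathcal B\subset\mathcal D$ satisfies $\P(V\in\mathcal B)\ge\P(\Gamma\le x)$, then $\P(D_n(V)\in\mathcal B)\ge r\,\P(\Gamma\le rx)$.
\end{lemma}
\begin{proof}
The point $D_n^{-1}(u)$ lies between $u$ and $u_n$, so $p_n(D_n^{-1}(u))\ge p_n(u)$ by Lemma~\ref{lem:T}(i). A change of variables in \eqref{eq:density} gives
\[
\P(D_n(V)\in\mathcal B)\ge r^k\,\E\big[e^{(1-r)\Gamma};V\in\mathcal B\big].
\]
The product $(e^{(1-r)\Gamma}-e^{(1-r)x})(\mathbf 1_{V\in\mathcal B}-\mathbf 1_{\Gamma\le x})$ is non-negative. Taking its expectation, as in the Neyman--Pearson lemma, shows that the right side is at least $r^k\,\E[e^{(1-r)\Gamma};\Gamma\le x]=r\,\P(\Gamma\le rx)$.
\end{proof}

The stretched distribution depends on $n$. Scale invariance lets us join infinitely many of these into one.

\begin{lemma}\label{lem:glue}
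Let $\hat\alpha_{k,n}$ be scale-invariant, $U\in\RV'_{1/\alpha}$, $r\in(0,1)$ and $c\in(0,1/r)$. Suppose that $\P_U(\hat\alpha_{k,n}>r\alpha)\ge\P(\Gamma\le ck)$ for all $n$ in an infinite set $N$. Then there is a $\tilde U\in\RV'_{1/(r\alpha)}$ such that, along an infinite subset of $N$,
\[
-\log\P_{\tilde U}(\hat\alpha_{k,n}>r\alpha)\le kf(1-rc)+o(k).
\]
\end{lemma}
\begin{proof}
Put $\pi_n=\frac r2\P(\Gamma\le rck)$, so that $-\log\pi_n\sim kf(1-rc)$. By Lemma~\ref{lem:T}(ii), there is a constant $s$ with $\P(T\le u_n-s)\le\pi_n/2$ for large $n$. Choose large $n_1<n_2<\cdots$ in $N$ so sparsely that $l_j=u_{n_j}-s$ satisfies $l_{j+1}\ge l_j+1$ and $n_je^{-l_{j+1}}\le\pi_{n_j}/2$. For $n=n_j$, all coordinates of $V$ then lie in $(l_j,l_{j+1}]$ with probability at least $1-\pi_n$.

Set $\tilde U(e^u)=1$ for $u\le l_1$, and recursively
\[
\tilde U(e^u)=\tilde U(e^{l_j})\,\frac{U(e^{D_{n_j}(u)})}{U(e^{D_{n_j}(l_j)})},\qquad l_j<u\le l_{j+1}.
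\]
This function is positive, non-decreasing and left-continuous. For $y\in[0,1]$, the interval $(u,u+y]$ meets at most two pieces, and $D_{n_j}(l_j)=u_{n_j}-s/r\to\infty$. So \eqref{eq:potter} gives $\tilde U(e^{u+y})/\tilde U(e^u)\to e^{y/(r\alpha)}$. Hence $\tilde U\in\RV'_{1/(r\alpha)}$.

Let $n=n_j$ and $\mathcal B=\{v\in\mathcal D:\hat\alpha_{k,n}(U(e^v))>r\alpha\}$. Lemma~\ref{lem:dilate} gives $\P(D_n(V)\in\mathcal B)\ge2\pi_n$. When $V\in(l_j,l_{j+1}]^k$, the vector $\tilde U(e^V)$ is a constant multiple of $U(e^{D_n(V)})$. By scale invariance, $\P_{\tilde U}(\hat\alpha_{k,n}>r\alpha)\ge2\pi_n-\pi_n=\pi_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
(a) Suppose that $\lambda_n\ge k(f(\theta)+\delta)$ on an infinite set $N$, for some $\delta>0$. Put $r=1-\theta$ and choose $c\in(0,1)$ with $f(1-rc)<f(\theta)+\delta$. By \eqref{eq:cramer}, the hypothesis of Lemma~\ref{lem:glue} holds for large $n\in N$. Its conclusion contradicts Definition~\ref{def:cons} at $\tilde U$, whose tail index is $r\alpha$.

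(b) Put $c'=(1-\theta')/r$ and choose $c\ne1$ with $(1-\theta)/r<c<c'$. Then $f(1-rc)<f(\theta)$. So Lemma~\ref{lem:glue} and Definition~\ref{def:cons} force $\P_U(\hat\alpha_{k,n}>r\alpha)<\P(\Gamma\le ck)$ for all large $n$. By \eqref{eq:cramer} and Theorem~\ref{thm:main}(b), eventually
\[
\P(\Gamma\le ck)\le\P_U(\alpha H_{k,n}<c')=\P_U\big(\hat\alpha^{(\theta')}_{k,n}>r\alpha\big).
\]
To see this, compare the exponential rates of the two events if $c<1$, and those of their complements if $c>1$.
\end{proof}

\section{Moderate deviations regime ($\lambda_n\ll k$)}\label{sec:md}
Throughout this section, $k^{-1/2}\ll\theta_n\ll1$.

\subsection{A necessary and sufficient condition}
For a real sequence $m_n$, we say that $\mathrm{MD}(m_n,\theta_n)$ holds if
\[
-\log\P\big(\pm(\alpha H_{k,n}-1-m_n)>x\theta_n\big)\sim\tfrac12kx^2\theta_n^2\qquad\text{for both signs and all }x>0.
\]

\begin{theorem}\label{thm:iff}
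For every $U\in\RV'_{1/\alpha}$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\mathrm{MD}(m_n,\theta_n)$ holds;
\item[(ii)] $b(u_n+s\theta_n)=m_n+o(\theta_n)$ for every $s\in\R$;
\item[(iii)] $b(u_n)=m_n+o(\theta_n)$, and $\psi(u_n+s\theta_n)-\psi(u_n)=s\theta_n+o(\theta_n)$ locally uniformly in $s\in\R$.
\end{enumerate}
\end{theorem}
\begin{proof}
Each statement implies $m_n\to0$; for (i) this follows from the consistency of $H_{k,n}$. By Lemma~\ref{lem:bias}, locally uniformly in $s$,
\[
b(u_n+s\theta_n)-b(u_n)=s\theta_n-\big(\psi(u_n+s\theta_n)-\psi(u_n)\big)+o(\theta_n).
\]
Monotone functions that converge pointwise to a continuous limit converge locally uniformly. So (ii) and (iii) are equivalent, and they imply that $h_n(s)=(b(u_n+s\theta_n)-m_n)/\theta_n$ tends to zero locally uniformly.

The probability in (i) is $P_n^\pm(x\theta_n\pm m_n)$. By Theorem~\ref{thm:main}(a), (i) is therefore equivalent to
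\begin{equation}\label{eq:circle}
\inf_{|s|\le1/\theta_n}\big\{s^2+(x\mp h_n(s))_+^2\big\}\to x^2\qquad\text{for both signs and all }x>0.
\end{equation}
This holds if $h_n\to0$ locally uniformly. Conversely, fix $s$ and take $x>|s|$. The two signs in \eqref{eq:circle} give $\limsup|h_n(s)|\le x-\sqrt{x^2-s^2}$. Letting $x\to\infty$ proves (ii).
\end{proof}

The hypothesis $\theta_n\gg\varepsilon(n/(\eta k))$ of \citet{gpz} gives $b(u)=o(\theta_n)$ uniformly in $u\ge u_n-\log\eta$. It therefore implies (ii) with $m_n=0$.

\begin{remark}
Rounding the data can halve the rate, even with the exact centering. Let $U(t)=\lceil t\rceil$, let $n/k$ stay away from the integers, and let $k^{-1/2}\ll\theta_n\ll k/n$. Then $\psi$ is constant within distance $\theta_n$ of $u_n$, so $b(u_n+s)-b(u_n)\sim s$ there. Theorem~\ref{thm:main}(a) gives
\[
-\log\P\big(\pm(H_{k,n}-1-b(u_n))>\theta_n\big)\sim\tfrac14k\theta_n^2 .
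\]
\end{remark}

We can now identify the distributions for which such effects never occur.

\begin{corollary}
A centering $m_n$ with $\mathrm{MD}(m_n,\theta_n)$ exists for every intermediate sequence $k$ and every $k^{-1/2}\ll\theta_n\ll1$ if and only if
\begin{equation}\label{eq:vm}
\lim_{t\to\infty}\ \sup_{v>u\ge t}\Big|\frac{\psi(v)-\psi(u)}{v-u}-1\Big|=0 .
\end{equation}
In that case $m_n=b(u_n)$ works.
\end{corollary}
Condition \eqref{eq:vm} is the von Mises condition: $U(t)=ct^{1/\alpha}\exp\int_{t_0}^t\eta(s)s^{-1}ds$ for large $t$, with $\eta(s)\to0$.
\begin{proof}
Sufficiency follows from Theorem~\ref{thm:iff}(iii). If \eqref{eq:vm} fails, there are $\delta>0$ and intervals $[v_j,v_j+d_j]$ with $v_j\to\infty$ on which the difference quotient lies outside $[1-\delta,1+\delta]$. By repeated bisection we may assume $d_j\to0$. Choose integers $k_j\ge j/d_j^2$ such that $n_j=\lceil k_je^{v_j}\rceil$ is increasing. Take $(k,\theta_n)=(k_j,d_j)$ for $n=n_j$, and $(\lfloor\sqrt n\rfloor,n^{-1/8})$ for other $n$. Since $|u_{n_j}-v_j|\le1/k_j=o(d_j)$, the second condition in (iii) fails.
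\end{proof}

\subsection{The second-order condition with $\rho\le0$}\label{sec:soc}
\begin{corollary}\label{cor:soc}
Let $U\in2\RV_{1/\alpha,A}$ with $\rho\le0$, and put $B_n=\alpha A(n/k)/(1-\rho)$.
\begin{enumerate}
\item[(a)] Each of the two relations in \eqref{eq:old} holds if and only if $A(n/k)=o(\theta_n)$.
\item[(b)] If $A(n/k)=O(\theta_n)$, then $\mathrm{MD}(B_n,\theta_n)$ holds.
\item[(c)] If $A(n/k)\ne O(\theta_n)$, then for some member of $2\RV_{1/\alpha,A}$, $\mathrm{MD}(m_n,\theta_n)$ fails for every sequence $m_n$.
\end{enumerate}
\end{corollary}
\begin{proof}
Summing \eqref{eq:soc} over steps of length at most one, and using the Potter bounds for $|A|$, gives $|\psi(u+y)-\psi(u)-y|\le C|A(e^u)|e^{y/2}$ for large $u$ and all $y\ge0$. By dominated convergence, $b(u)\sim\alpha A(e^u)/(1-\rho)$. Hence $b(u_n+s_n)\sim B_n$ whenever $s_n\to0$. Part (b) now follows from Theorem~\ref{thm:iff}.

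Comparison with $s=0$ shows that the infimum in \eqref{eq:I} may be restricted to $|s|\le\theta_n+2|B_n|$. So $I_n^\pm(\theta_n)=\frac k2\big(\theta_n\mp(1+o(1))B_n\big)_+^2$. This is asymptotic to $k\theta_n^2/2$ exactly when $B_n=o(\theta_n)$, and Theorem~\ref{thm:main}(a) gives (a).

For (c), take a subsequence along which $\theta_n=o(|B_n|)$ and the $u_n$ increase by at least one at each step. Put $d_n=\sqrt{\theta_n|B_n|}$. For large $n$ in this subsequence, replace $\psi$ on $(u_n,u_n+d_n]$ by the constant $\psi(u_n)$. This preserves monotonicity and left-continuity. By the local uniformity in \eqref{eq:soc}, it changes $\psi$ there by at most $d_n+o(|B_n|)=o(|B_n|)$, so \eqref{eq:soc} still holds. Since $\theta_n\le d_n$, Theorem~\ref{thm:iff}(iii) fails at $s=1$.
\end{proof}

Let $\tilde H_{k,n}=H_{k,n}-A(n/k)/(1-\rho)$. If $A(n/k)=O(\theta_n)$, part (b) shows that $(1-\theta_n)/\tilde H_{k,n}$ has decay rate $k\theta_n^2/2$ on $\bigcup_\alpha2\RV_{1/\alpha,A}$, and equals $(1-\theta_n+o_\P(\theta_n))\alpha$. This estimator uses the true $A$. If $A(n/k)=o(\theta_n)$, the same holds for $\hat\alpha_{k,n}^{(\theta_n)}$, which does not.

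\subsection{Optimality for almost every tail index}\label{sec:mdopt}
The next theorem shows that this trade-off is the best possible.

\begin{theorem}\label{thm:mdopt}
Assume $\sup_{t'\ge t}|A(t')|=O(|A(t)|)$, which is automatic if $\rho<0$. Let $\hat\alpha_{k,n}$ be conservative with decay rate at least $\lambda_n$ on $\bigcup_\alpha2\RV_{1/\alpha,A}$. Call $U\in2\RV_{1/\alpha,A}$ \emph{good} if
\[
\liminf_{n\to\infty}\P_U\big(\hat\alpha_{k,n}>(1-\theta_n)\alpha\big)>0 .
\]
Then $\lambda_n\le(1+o(1))k\theta_n^2/2$ in each of the following cases.
\begin{enumerate}
\item[(a)] The estimator is scale-invariant, and the tail indices of the good $U$ do not form a Lebesgue null set.
\item[(b)] We have $\rho<0$ and $\theta_n\log(n/k)=O(1)$, and the pairs $(\alpha,\lim_{t\to\infty}t^{-1/\alpha}U(t))$ of the good $U$ do not form a null set in the plane.
\end{enumerate}
\end{theorem}

Replacing $A$ by an asymptotically equivalent function does not change the class. By Karamata's representation, we may thus assume that $a(u)=A(e^u)$ is locally Lipschitz with $a'(u)\to0$. Let $L$ be an antiderivative of $a$, with $L(\infty)=0$ if $\rho<0$. Put $\gamma=1/\alpha$ and write
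\begin{equation}\label{eq:decomp}
\log U(e^u)=\gamma u+L(u)+\zeta(u),\qquad\omega_\zeta(u)=\sup_{0\le y\le1}\frac{|\zeta(u+y)-\zeta(u)|}{|a(u)|}.
\end{equation}
Then \eqref{eq:soc} is equivalent to $\omega_\zeta(u)\to0$. If $\rho<0$, summing over unit steps shows that $\zeta$ has a limit $\kappa$, and that for large $u$
\begin{equation}\label{eq:kappa}
|\zeta(u)-\kappa|\le C|a(u)|\sup_{v\ge u}\omega_\zeta(v),
\end{equation}
with $C$ depending only on $A$. To stay inside the class, we replace the linear map of Lemma~\ref{lem:dilate} by one that preserves $L$.

\begin{lemma}\label{lem:sigma}
Fix $\tilde\gamma>0$ and let $\gamma_n=(1-\theta_n)\tilde\gamma$. For large $n$, the equation
\begin{equation}\label{eq:sigma}
\tilde\gamma\,(\sigma(v)-u_n)+L(\sigma(v))=\gamma_n(v-u_n)+L(v)
\end{equation}
defines a $C^1$ map $\sigma$ on $[u_n-1,\infty)$, with $\sigma(v)$ between $u_n$ and $v$, and $\sigma'\to1$ uniformly. If Borel sets $\mathcal B_n\subset\mathcal D\cap[u_n-1,\infty)^k$ satisfy $\liminf\P(V\in\mathcal B_n)>0$, then
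\[
\P(V\in\sigma(\mathcal B_n))\ge e^{-(1+o(1))k\theta_n^2/2}.
\]
\end{lemma}
\begin{proof}
The function $G(w)=\tilde\gamma(w-u_n)+L(w)$ has derivative $\tilde\gamma+o(1)$, uniformly on $[u_n-1,\infty)$. The right side of \eqref{eq:sigma} is increasing in $v$ and equals $G(v)-\tilde\gamma\theta_n(v-u_n)$, so it lies between $G(u_n)$ and $G(v)$. Hence $\sigma$ is well defined and $|\sigma(v)-v|\le2\theta_n|v-u_n|$. Differentiation gives
\[
h(v):=1-\sigma'(v)=\frac{\tilde\gamma\theta_n+a(\sigma(v))-a(v)}{\tilde\gamma+a(\sigma(v))}.
\]
Since $a\to0$ and $a'\to0$, we get $\sup|h|\to0$ and $|h(v)-\theta_n|\le o(\theta_n)(1+|v-u_n|)$, uniformly in $v$.

By \eqref{eq:density} and $p_n(\sigma(v))\ge p_n(v)$, we have $\P(V\in\sigma(\mathcal B_n))\ge\E[\sigma'(T)e^R;V\in\mathcal B_n]$, where
\[
R=\sum_{i<k}\Big(\log\big(1-h(T+Y_i)\big)+\int_0^{Y_i}h(T+y)\,dy\Big).
\]
Condition on $T=u$ with $|u-u_n|\le1$. As $\E\int_0^Yh(u+y)\,dy=\E h(u+Y)$, each summand has mean $-\E f(h(u+Y))\sim-\theta_n^2/2$. Its variance is $O(\theta_n^2)$, and both estimates are uniform in $u$. Since $k\theta_n^2\to\infty$, Chebyshev's inequality gives $R/(k\theta_n^2)\to-1/2$ in probability, which proves the claim.
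\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mdopt}]
Suppose that $\lambda_n\ge(1+\delta)k\theta_n^2/2$ on an infinite set $N$, for some $\delta>0$.

\medskip\noindent\textbf{Choosing the parameter.} The \emph{parameter} of $U$ is $\xi=\gamma$ in case (a), and $\xi=(\gamma,\kappa)$ in case (b). For each parameter of a good distribution, select one good $U_\xi$, with remainder $\zeta_\xi$ in \eqref{eq:decomp}. For some $p,\mu>0$, there is a bounded set of parameters of outer measure $2\mu$ on which $\gamma$ is bounded away from zero and the limit inferior in the theorem exceeds $p$. Lebesgue outer measure is continuous along increasing unions of arbitrary sets. So for each $j$ there are a subset $\Xi_j$ of outer measure at least $\mu$ and an arbitrarily large $n_j\in N$ such that, for $\xi\in\Xi_j$ and $n=n_j$,
\begin{equation}\label{eq:uniform}
\P_{U_\xi}\big(\hat\alpha_{k,n}>(1-\theta_n)/\gamma\big)\ge p,\qquad\sup_{u\ge u_n-1}\omega_{\zeta_\xi}(u)\le1/j.
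\end{equation}
We take $u_{n_{j+1}}\ge2\log n_j+3$. From now on $n$ stands for $n_j$.

Let $\Phi_j(\gamma,\kappa)=(\gamma^*,\kappa-(\gamma^*-\gamma)u_n)$ with $\gamma^*=\gamma/(1-\theta_n-\theta_n^2)$. In case (a), keep only the first coordinate. This linear map has determinant at least one, so the compact sets $\Phi_j(\overline{\Xi_j})$ have measure at least $\mu$. They lie in a common bounded set; in case (b) this uses $\theta_nu_n=O(1)$. Hence some point $\tilde\xi$, equal to $\tilde\gamma$ or $(\tilde\gamma,\tilde\kappa)$, belongs to infinitely many of them. Discard the other $j$. Choose $\xi_j\in\Xi_j$ so close to $\Phi_j^{-1}(\tilde\xi)$ that
\[
\theta_n\le\theta'_n:=1-\gamma_j/\tilde\gamma\le\theta_n+2\theta_n^2
\]
and, in case (b),
\begin{equation}\label{eq:close}
|\kappa_j-(\tilde\gamma-\gamma_j)u_n-\tilde\kappa|\le j^{-1}\min_{[u_n-1,\,2\log n]}|a|.
\end{equation}
Write $U_j$ and $\zeta_j$ for the corresponding functions, and let $\sigma_j$ be the map of Lemma~\ref{lem:sigma} for $\theta_n'$.

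\medskip\noindent\textbf{Joining the pieces.} The intervals $W_j=\sigma_j([u_n-1,2\log n])$ are separated by gaps of length at least two. For $u=\sigma_j(v)\in W_j$, put
\[
\tilde\zeta(u)=\zeta_j(v)-(\tilde\gamma-\gamma_j)u_n+c_j .
\]
In case (a), let $\tilde\zeta$ be constant on each closed gap, which determines the $c_j$ recursively. In case (b), let $c_j=0$, and let $\tilde\zeta=\tilde\kappa$ on each gap, except for linear interpolation on the two unit intervals at its ends. Define $\tilde U$ by \eqref{eq:decomp} with $\tilde\gamma$ and $\tilde\zeta$. By \eqref{eq:sigma},
\begin{equation}\label{eq:match}
\tilde U(e^{\sigma_j(v)})=e^{c_j}U_j(e^v),\qquad u_n-1\le v\le2\log n .
\end{equation}

For $u=\sigma_j(v)$ we have $v\ge u-1$, so $|a(v)|=O(|a(u)|)$ by the assumption on $A$. Also, $\sigma_j^{-1}$ is $2$-Lipschitz. By \eqref{eq:uniform}, the increments of $\tilde\zeta$ within $W_j$ over distances at most one are $O(|a(u)|/j)$. In case (b), \eqref{eq:kappa} and \eqref{eq:close} also give $|\tilde\zeta-\tilde\kappa|=O(|a|/j)$ on $W_j$, which controls the interpolation. Thus $\omega_{\tilde\zeta}\to0$ in both cases.

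By \eqref{eq:match}, $\tilde U(e^u)$ is non-decreasing and left-continuous on each $W_j$. On the closed gaps, $\log\tilde U(e^u)$ is continuous with slope $\tilde\gamma+o(1)$. After making $\tilde U$ constant on an initial interval, we therefore have $\tilde U\in2\RV_{\tilde\gamma,A}$.

\medskip\noindent\textbf{The contradiction.} Let $\mathcal B_n$ be the set of $v\in\mathcal D\cap[u_n-1,2\log n]^k$ with $\hat\alpha_{k,n}(U_j(e^v))>(1-\theta_n)/\gamma_j$. By \eqref{eq:uniform}, $\P(V\in\mathcal B_n)\ge p-o(1)$. If $V\in\sigma_j(\mathcal B_n)$, then \eqref{eq:match} gives
\[
\hat\alpha_{k,n}(\tilde U(e^V))>(1-\theta_n)/\gamma_j\ge1/\tilde\gamma .
\]
Here we used scale invariance in case (a), and $c_j=0$ in case (b). By Lemma~\ref{lem:sigma}, $\P_{\tilde U}(\hat\alpha_{k,n}>1/\tilde\gamma)\ge e^{-(1+o(1))k\theta_n^2/2}$ along $n=n_j$. This contradicts Definition~\ref{def:cons} at $\tilde U$.
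\end{proof}

\begin{remark}
One good distribution is not enough in Theorem~\ref{thm:mdopt}, as Hodges' construction shows. Let $A(n/k)=O(\theta_n)$ and fix $\alpha_0$. Return $\alpha_0$ if $|\alpha_0\tilde H_{k,n}-1|\le2\theta_n$, and $(1-2\theta_n)/\tilde H_{k,n}$ otherwise. By Corollary~\ref{cor:soc}(b) and Theorem~\ref{thm:main}(b), this scale-invariant estimator has decay rate at least $2k\theta_n^2$. Yet every $U\in2\RV_{1/\alpha_0,A}$ is good.

Case (b) fails if $\theta_nu_n\to\infty$. Consider $(1-\theta_n/2)u_n/\log X_{k,n}$, an estimator of the type used in \citet[Lemma~7]{gpz}. For $\rho<0$ we have $\psi(u)=u+O(1)$, so it equals $(1-\theta_n/2+O_\P(1/u_n))\alpha$, and every $U$ in the class is good. It exceeds $\alpha$ only if $T\le u_n-\theta_nu_n/2+O(1)$. By Lemma~\ref{lem:T}(ii), its decay rate is of larger order than $k$.
\end{remark}

\begin{thebibliography}{99}
\bibitem[Bahadur(1964)]{bahadur} Bahadur, R.R. (1964). On Fisher's bound for asymptotic variances. \emph{Ann. Math. Statist.} 35, 1545--1552.
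\bibitem[Bingham et~al.(1987)]{bgt} Bingham, N.H., Goldie, C.M., Teugels, J.L. (1987). \emph{Regular Variation}. Cambridge University Press.
\bibitem[Boucheron and Thomas(2015)]{bt} Boucheron, S., Thomas, M. (2015). Tail index estimation, concentration and adaptivity. \emph{Electron. J. Stat.} 9, 2751--2792.
\bibitem[Cheng(1992)]{cheng} Cheng, S. (1992). Large deviation theorem for Hill's estimator. \emph{Acta Math. Sinica} 8, 243--254.
\bibitem[Cs\"org\H{o} and Mason(1985)]{cm} Cs\"org\H{o}, S., Mason, D.M. (1985). Central limit theorems for sums of extreme values. \emph{Math. Proc. Cambridge Philos. Soc.} 98, 547--558.
\bibitem[Cs\"org\H{o} and Viharos(1995)]{cv} Cs\"org\H{o}, S., Viharos, L. (1995). On the asymptotic normality of Hill's estimator. \emph{Math. Proc. Cambridge Philos. Soc.} 118, 375--382.
\bibitem[de~Haan and Ferreira(2006)]{hf} de Haan, L., Ferreira, A. (2006). \emph{Extreme Value Theory: An Introduction}. Springer.
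\bibitem[de~Haan and Resnick(1998)]{hr} de Haan, L., Resnick, S. (1998). On asymptotic normality of the Hill estimator. \emph{Stochastic Models} 14, 849--866.
\bibitem[Dembo and Zeitouni(1998)]{dz} Dembo, A., Zeitouni, O. (1998). \emph{Large Deviations Techniques and Applications}, 2nd ed. Springer.
\bibitem[Drees(2001)]{drees} Drees, H. (2001). Minimax risk bounds in extreme value theory. \emph{Ann. Statist.} 29, 266--294.
\bibitem[G\"osgens et~al.(2026)]{gpz} G\"osgens, M., van Parys, B.P.G., Zwart, B. (2026). Large and moderate deviations for conservative tail-index estimation. arXiv:2609.31127.
\bibitem[Hall and Welsh(1984)]{hw} Hall, P., Welsh, A.H. (1984). Best attainable rates of convergence for estimates of parameters of regular variation. \emph{Ann. Statist.} 12, 1079--1084.
\bibitem[Hill(1975)]{hill} Hill, B.M. (1975). A simple general approach to inference about the tail of a distribution. \emph{Ann. Statist.} 3, 1163--1174.
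\bibitem[Kevei et~al.(2020)]{kov} Kevei, P., Oluoch, L., Viharos, L. (2020). Limit laws for the norms of extremal samples. arXiv:2004.12736.
\bibitem[Lederer et~al.(2025)]{lst} Lederer, J., Sabourin, A., Taheri, M. (2025). Adaptive tail index estimation: minimal assumptions and non-asymptotic guarantees. arXiv:2505.22371.
\bibitem[Viharos(2008)]{viharos} Viharos, L. (2008). Large deviation probabilities for tail index estimators. \emph{Acta Sci. Math. (Szeged)} 74, 413--423.
\end{thebibliography}

\end{document}
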